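\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\minimize}{\mathop{\mathrm{minimize}}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\ones{\mathbf{1}}
\def\trdeg{\operatorname{trdeg}}
\def\diag{\operatorname{diag}}

\title{The Neural Network Lasso Problem and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniqueness in the lasso over a continuum of neurons, that is, in a
two-layer network of unrestricted width with an $\ell_1$ penalty on its output
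weights. The predictor matrix has infinitely many columns, all built from the
same inputs, so general position arguments do not apply. We prove that if the
activation is the hyperbolic tangent or the logistic function, the hidden
weights have a fixed norm (or one of finitely many norms), and the inputs and
responses have a joint density, then almost surely all solutions compute the
same function. This holds for every sample size, input dimension and tuning
parameter, with no sparsity or separation assumption. For the hyperbolic tangent
the network itself is unique, has at most as many neurons as samples, and is
nondegenerate. The proof rests on Ax's theorem on the transcendence of
exponentials. We also show that almost sure uniqueness is false for ReLU networks
in three or more dimensions. It is false as well for additive trend filtering
and varying-coefficient models, the two structured problems left open by
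\citet{ali2019}.
\end{abstract}

\section{Introduction}

Given inputs $x_1,\ldots,x_n\in\R^d$ and responses $y\in\R^n$, the {\it neural
network lasso} problem is
\begin{equation}
\label{eq:nn}
\minimize_{\mu}\; G\big(f_\mu(x_1),\ldots,f_\mu(x_n);y\big)
+\int_\Theta\lambda(\theta)\,d|\mu|(\theta),
\qquad f_\mu(u)=\int_\Theta\sigma(\theta^T\tilde u)\,d\mu(\theta).
\end{equation}
Here $\tilde u=(u,1)\in\R^p$ with $p=d+1$, $\Theta\subseteq\R^p$ is a compact set
of neurons, $\mu$ is a finite signed measure on $\Theta$, $\sigma$ is an
activation, $G$ is a loss, and $\lambda>0$ is a penalty weight. A measure with
$N$ atoms is a two-layer network with $N$ hidden units, so \eqref{eq:nn} trains
such a network and chooses its width \citep{bengio2005,rosset2007,bach2017}. We
also consider the interpolation problem
\begin{equation}
\label{eq:interp}
\minimize_{\mu}\;\int_\Theta\lambda(\theta)\,d|\mu|(\theta)
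\quad\text{subject to}\quad f_\mu(x_i)=y_i,\;\; i=1,\ldots,n.
\end{equation}

We ask whether the data determine the optimal network. If they do not, then its
predictions at new inputs, and any interpretation of its neurons, depend on the
algorithm that found it. Uniqueness and nondegeneracy of the solution are also
standing hypotheses in the convergence theory for problems over measures
\citep{flinth2021,chizat2022}.

For the lasso and the generalized lasso, a continuous distribution for the data
is enough \citep{tibshirani2013,ali2019}. These results require the entries of
the predictor matrix to have a joint density. \citet{ali2019} point out that this
excludes {\it structured} predictor matrices, whose entries are functions of a
smaller number of random inputs, and they leave that case open. Problem
\eqref{eq:nn} is an extreme example, since $nd$ numbers generate a continuum of
columns.

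We show that the answer depends on the features. For sigmoidal features,
continuity of the data is enough. For the standard piecewise polynomial
features, it is not. The positive result uses the following assumptions.
\begin{enumerate}[({A}1)]
\item $\sigma(t)=P(e^t)$, where $P$ is a real rational function that is bounded
  on $(0,\infty)$ and has $P'>0$ there. Examples are $\tanh(t)$ and
  $1/(1+e^{-t})$.
\item $\Theta$ is a finite union of spheres in $\R^p$ centered at the origin, and
  $\lambda$ is a positive constant on each of them.
\item $G(z;y)=-y^Tz+\psi(z)$, where $\psi$ is strictly convex and twice
  continuously differentiable on $\R^n$. Squared loss corresponds to
  $\psi(z)=\|z\|_2^2/2$.
\end{enumerate}
Assumption (A2) leaves the direction of each neuron free and restricts its norm
to finitely many values. For $n>d+1$ we have not been able to remove this
restriction; see Section \ref{sec:discussion}.

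\subsection{Uniqueness in special cases}

Our main result is Theorem \ref{thm:main}. The next corollary lists some of its
consequences.

\begin{corollary}
\label{cor:cases}
Let $n,d\geq1$, let $\sigma$ be the hyperbolic tangent or the logistic function,
and let $G$ be squared loss. Fix $R,\lambda_0>0$, and assume that
$(x_1,\ldots,x_n,y)$ has a density on $\R^{nd+n}$. In each of the following
cases, almost surely all global minimizers compute the same function on $\R^d$:
\begin{enumerate}[(i)]
\item problem \eqref{eq:nn} or \eqref{eq:interp}, with
  $\Theta=\{\theta:\|\theta\|_2=R\}$ and $\lambda=\lambda_0$;
\item the same problems, with $\|\theta\|_2$ restricted to any finite subset of
  $(0,\infty)$ and $\lambda(\theta)=\lambda_0\|\theta\|_2$;
\item the same problems, with $\Theta=\{\theta:\|\theta\|_2\leq R\}$,
  $\lambda=\lambda_0$ and $n\leq d+1$;
\item the nonconvex problem of training a network of any finite width $N\geq n$,
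  $$
  \minimize_{c\in\R^N,\;\|\theta_1\|_2=\cdots=\|\theta_N\|_2=R}\;
  \frac12\sum_{i=1}^n\Big(y_i-\sum_{k=1}^Nc_k\sigma(\theta_k^T\tilde x_i)\Big)^2
  +\lambda_0\|c\|_1 .
  $$
\end{enumerate}
\end{corollary}

In contrast, the ReLU version of case (i) is ordinary training with weight decay
on all weights and hidden biases. Theorem \ref{thm:relu} shows that, for
$d\geq3$, its solutions compute different functions on an open set of data.

\subsection{Related work}

For finitely many predictors, the results of \citet{tibshirani2013} and
\citet{ali2019} have been extended to polyhedral norms and gauges by
\citet{schneider2022} and \citet{graczyk2023}. Their almost sure statements
concern unstructured predictor matrices. For problems over measures, uniqueness
is usually derived from a nondegeneracy condition on a dual certificate
\citep{duval2015}, which is assumed, or verified for well-separated signals.

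The closest result is due to \citet{wang2026}, who proves that the nonparametric
maximum likelihood estimator of a Gaussian location mixture is almost surely
unique. That proof combines finite support with almost everywhere
differentiability of the optimal value. In \eqref{eq:nn}, differentiating the
optimal value in the inputs shows that solutions have equal gradients at inputs
with nonzero residual. This cannot suffice in general, because the different
solutions in Theorem \ref{thm:relu} agree on a neighborhood of every input. A
second approach counts parameters: an analytic model is determined by generic
samples when they sufficiently outnumber its parameters. See \citet{sontag1996}
for sigmoidal networks of fixed size and \citet{jiang2026} for mixtures. This
requires the solution to be sparse, whereas a solution of \eqref{eq:nn} can have
$n$ neurons and hence $n(d+1)$ parameters. We know of no earlier almost sure
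uniqueness theorem for sigmoidal networks of unrestricted width.

For univariate ReLU networks, minimum norm interpolants can be nonunique when the
biases are not penalized \citep{savarese2019}. They are unique when the biases
are penalized and a free linear term is included \citep{boursier2023}.
\citet{kim2025} construct particular data sets on which uniqueness fails in other
settings. In our example the biases are penalized, and nonuniqueness survives
every small perturbation of the data.

Our main tool is the theorem of \citet{ax1971}. Comparing its lower bound with a
count of algebraic equations is a familiar method in the study of exponential
equations \citep{zilber2002}. Tame geometry was applied to sigmoidal networks by
\citet{macintyre1993}. What is new here is that the optimality conditions of
\eqref{eq:nn} make the comparison exact, and that equality forces uniqueness.

\subsection{Notation and outline}

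We write $x=(x_1,\ldots,x_n)\in\R^{nd}$. The matrix $X_0\in\R^{n\times d}$ has
rows $x_i^T$, and $X=[X_0\;\ones]$. The first $d$ coordinates of a neuron
$\theta$ are its {\it slope}. Scalar functions act entrywise on arrays, and
$\circ$ is the entrywise product. Transposes are never conjugated. For analytic
functions $g_1,\ldots,g_N$ on a connected manifold, $\trdeg(g_1,\ldots,g_N)$ is
the transcendence degree over $\C$ of the field they generate. It equals the
dimension of the Zariski closure of their joint image, which is irreducible.

Section \ref{sec:prelim} collects the optimality conditions and the tools that we
cite. Section \ref{sec:unique} proves uniqueness for sigmoidal activations, in
Theorem \ref{thm:main}. Section \ref{sec:poly} gives the negative results, and
Section \ref{sec:discussion} lists open problems. Longer proofs are in the
appendix.

\section{Preliminaries}
\label{sec:prelim}

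\subsection{Basic facts and optimality conditions}

For $v\in\R^n$, define
$$
\phi(\theta)=\sigma(X\theta),\qquad \eta(\theta)=v^T\phi(\theta).
$$
We call the pair $(x,v)$ {\it feasible} if $|\eta|\leq\lambda$ on $\Theta$. Its
{\it active set} is $\cA=\{\theta\in\Theta:|\eta(\theta)|=\lambda(\theta)\}$. A
measure $\mu$ is {\it aligned} with a feasible pair if it is supported on $\cA$
and has the sign of $\eta$ there. Equivalently,
$\int\lambda\,d|\mu|=\int\eta\,d\mu$. The {\it fit} of $\mu$ is the vector
$\int\phi\,d\mu\in\R^n$. The following facts are standard.

\begin{lemma}
\label{lem:kkt}
Let $\Theta$ be compact, let $\sigma$ and $\lambda>0$ be continuous, and assume
(A3).
\begin{enumerate}[(i)]
\item A measure $\mu$ with fit $\hat z$ solves \eqref{eq:nn} if and only if, for
  $v=y-\nabla\psi(\hat z)$, the pair $(x,v)$ is feasible and $\mu$ is aligned
  with it. All solutions have the same $\hat z$ and $v$.
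\item If \eqref{eq:interp} has a solution, then there is a feasible pair $(x,v)$
  with which every solution is aligned.
\end{enumerate}
\end{lemma}

We call such a $v$ a {\it certificate}. By weak-$*$ compactness, \eqref{eq:nn}
has a solution whenever $G$ is bounded below, and \eqref{eq:interp} has one
whenever its constraints can be met.

\subsection{Cell decomposition and Ax's theorem}

A set or map is {\it definable} if it can be described by a first-order formula
over the reals using arithmetic, order and the exponential function. We use two
facts \citep{vandendries1994,vandendries1998}. First, every definable family of
nonempty sets has a definable selection. Second, given finitely many definable
maps on a definable set, and finitely many definable subsets, the set can be
partitioned into finitely many connected real analytic submanifolds, called {\it
cells}. The maps are analytic on each cell, and each given subset is a union of
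cells.

Theorem 3 of \citet{ax1971} implies the following. Let $g_1,\ldots,g_N$ be
analytic functions on a connected real or complex analytic manifold. If they are
linearly independent over $\Q$ modulo constants, and their Jacobian has generic
rank $\rho$, then $\trdeg(g,e^g)\geq N+\rho$. We use it in this form.

\begin{lemma}
\label{lem:ax}
Let $u$ and $z$ be finite tuples of analytic functions on a connected manifold.
Let $t$ be the dimension of the $\Q$-span of $z$ modulo constants, and let $\rho$
be the generic rank of the Jacobian of $(u,z)$. Then $\trdeg(u,z,e^z)\geq t+\rho$.
\end{lemma}

\begin{proof}
Choose $t$ entries of $z$ that form a basis of its span modulo constants. Extend
them by $s$ entries of $u$ to a basis for $(u,z)$. Ax's theorem gives the lower
bound $t+s+\rho$ for these functions and their exponentials. Discarding the $s$
exponentials of entries of $u$ loses at most $s$.
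\end{proof}

\section{Uniqueness for sigmoidal activations}
\label{sec:unique}

Assumptions (A1)--(A3) are in force throughout this section.

\subsection{A condition on the active neurons}

The {\it rank} $r\leq n$ of a feasible pair is the dimension of the span of the
vectors $\phi(\theta)$, $\theta\in\cA$. Let $\cF$ be the span of the functions
$u\mapsto\sigma(\theta^T\tilde u)$, $\theta\in\cA$. Evaluation at the inputs maps
$\cF$ onto the former span, so $\dim\cF\geq r$.

\begin{definition}
A feasible pair is {\it regular} if $\dim\cF=r$, and every $\theta\in\cA$ has
nonzero slope and is a nondegenerate critical point of $\eta$ on its sphere.
\end{definition}

If a certificate is regular, then a function in $\cF$ is determined by its values
at the inputs, so all solutions compute the same function. To show that irregular
certificates are rare, we study how active neurons vary with $(x,v)$.

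\begin{definition}
A {\it family of rank $r\geq1$} is a connected real analytic submanifold
$M\subseteq\R^{nd}\times\R^n$, with points $m=(x,v)$, together with analytic maps
$\theta_1,\ldots,\theta_K:M\to\R^p$. We require that, for constants $R_k>0$ and
$h_k\neq0$, the following hold at every point of $M$:
\begin{enumerate}[(a)]
\item $\|\theta_k\|_2=R_k$, $\eta(\theta_k)=h_k$, and
  $\nabla\eta(\theta_k)=\nu_k\theta_k$ for some $\nu_k\in\R$;
\item the matrix $\Phi=[\phi(\theta_1)\cdots\phi(\theta_K)]$ has rank $r$, and so
  does the matrix $\Phi_r$ of its first $r$ columns.
\end{enumerate}
The family is {\it full} if $\dim M=nd+n-r$.
\end{definition}

For a family we write
\begin{equation}
\label{eq:zE}
z_{ik}=\theta_k^T\tilde x_i,\qquad E_{ik}=e^{z_{ik}},\qquad
\alpha_k=v\circ\sigma'(X\theta_k),
\end{equation}
so that $\nabla\eta(\theta_k)=X^T\alpha_k$. By (A1), the entries of $\Phi$ and
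$\alpha_k$ are rational functions of $(v,E)$. Also $\alpha_k\neq0$, because
$h_k\neq0$ forces $v\neq0$, and $\sigma'>0$.

\begin{lemma}
\label{lem:dim}
Every family has $\dim M\leq nd+n-r$. In a full family, the map $m\mapsto x$ is a
submersion.
\end{lemma}

\begin{proof}
Differentiate $\eta(\theta_k)=h_k$ along $M$, for $k\leq r$. The term in
$d\theta_k$ vanishes by (a). This leaves $r$ equations
$\Phi_r^T\,dv=L\,dx$, for some matrix $L$. They are independent, and they can be
solved for $dv$ whatever $dx$ is. In a full family they define the tangent space.
\end{proof}

A certificate of rank $r$ accounts for an $r$-dimensional set of responses. Hence
only full families can account for a set of data of positive measure.

\subsection{Algebraic independence}

Fix a full family. Let $\cT\subseteq\C^{n\times K}$ be the smallest subspace
defined over $\Q$ that contains all differences $z(m)-z(m')$, and let
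$t=\dim\cT$. The matrix $E$ takes values in $T=\exp(z(m)+\cT)$. This is a coset
of an algebraic torus, so it is a smooth irreducible variety of dimension $t$.
Define
\begin{equation}
\label{eq:V}
V=\big\{(x,v,E)\in\C^{nd}\times\C^n\times T^\circ:
\Phi_r(E)^Tv=(h_1,\ldots,h_r)^T\big\},
\end{equation}
where $T^\circ$ is the Zariski open subset of $T$ on which $P(E)$ is finite and
$\Phi_r(E)$ has rank $r$. The variety $V$ is smooth and irreducible, and
$$
\dim V=nd+(n-r)+t=\dim M+t.
$$
The right side is exactly the lower bound that Lemma \ref{lem:ax} gives for
$\trdeg(x,v,\theta,E)$. If $X^T\alpha_k\not\equiv0$, then
$\theta_k=\pm R_kX^T\alpha_k/\|X^T\alpha_k\|_2$ is algebraic over $(x,v,E)$. When
this holds for all $k$, the two counts match, and $(x,v,E)$ can satisfy no
algebraic equation beyond those defining $V$. The next lemma is needed to exclude
neurons with $X^T\alpha_k\equiv0$.

\begin{lemma}
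\label{lem:isolated}
Suppose that the coordinates of $x$ are algebraically independent over $\Q$. Let
$v\in\R^n$ and $\theta^0\in\R^p$ satisfy $\nabla\eta(\theta^0)=0$ and
$\eta(\theta^0)\neq0$. Then no nonconstant holomorphic curve through $\theta^0$
in $\C^p$ consists of zeros of $\nabla\eta$.
\end{lemma}

\begin{lemma}
\label{lem:free}
In a full family, the image of $(x,v,E)$ is Zariski dense in $V$. In particular,
the coordinates of $x$ are algebraically independent over $\C(v,E)$, and the
image of $E$ is Zariski dense in $T$.
\end{lemma}

\subsection{Rational relations among the neurons}

Lemma \ref{lem:free} allows us to treat $x$ as a free variable with the
$\alpha_k$ held fixed. Each $\theta_k$ then involves the square root of a
quadratic polynomial in $x$, and nonparallel neurons involve different square
roots. This identifies $T$.

\begin{lemma}
\label{lem:relations}
In a full family, let $q\in\Q^{n\times K}$ be such that $\sum_{i,k}q_{ik}z_{ik}$
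is constant on $M$. Then $\sum_kq_{ik}\theta_k\equiv0$ for each $i$.
\end{lemma}

We can now show that a linear dependence that holds at the inputs must hold
everywhere.

\begin{lemma}
\label{lem:dependence}
In a full family with $K=r+1$, the functions
$u\mapsto\sigma(\theta_k^T\tilde u)$, $k=1,\ldots,K$, are linearly dependent at
every point of $M$.
\end{lemma}

\begin{proof}
Let $\cQ=\{q\in\Q^K:\sum_kq_k\theta_k\equiv0\}$, and let $T_0=\exp(\cQ^\perp)$,
where $\cQ^\perp\subseteq\C^K$. For all $m\in M$ and $u\in\R^d$, the vector
$(e^{\theta_k^T\tilde u})_{k\leq K}$ lies in $T_0$. By Lemma \ref{lem:relations},
$\cT$ consists of the matrices whose rows lie in $\cQ^\perp$. Hence $T=T_0^n$.

Suppose that the functions $\zeta\mapsto P(\zeta_k)$, $k\leq K$, are linearly
independent on $T_0$. Then the vectors $P(\zeta)$, $\zeta\in T_0$, span $\C^K$.
Since $h=(h_1,\ldots,h_K)^T\neq0$ and $K\leq n+1$, there is a point $E\in T_0^n$
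at which the matrix formed by stacking $h^T$ on $P(E)$ has rank $K$. By Lemma
\ref{lem:free}, this also happens at some point of $M$. But on $M$ we have
$P(E)=\Phi$ and $h^T=v^T\Phi$, so the rank is $r<K$, a contradiction.

Thus $\sum_kc_kP(\zeta_k)=0$ on $T_0$ for some $c\neq0$. Substituting
$\zeta_k=e^{\theta_k^T\tilde u}$, and taking real or imaginary parts, gives the
claim.
\end{proof}

The remaining requirements for regularity also follow from Lemma \ref{lem:free}.

\begin{lemma}
\label{lem:hessian}
In a full family, no $\theta_k$ has zero slope throughout $M$, and no $\theta_k$
is a degenerate critical point of $\eta$ on its sphere throughout $M$.
\end{lemma}

\subsection{Absolutely continuous data}

We now combine these lemmas.

\begin{theorem}
\label{thm:main}
Fix $n,d\geq1$, assume (A1)--(A3), and let $(x,y)$ have a density on $\R^{nd+n}$.
Almost surely, the following hold for each of the problems \eqref{eq:nn} and
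\eqref{eq:interp} that has a solution.
\begin{enumerate}[(i)]
\item All solutions compute the same function on $\R^d$, and some solution has at
  most $n$ atoms.
\item Every certificate is regular. Its active set is finite and contains the
  support of every solution.
\item If $\sigma=\tanh$, then the active set is
  $\{\pm\theta_1,\ldots,\pm\theta_r\}$, where $r\leq n$ and
  $\phi(\theta_1),\ldots,\phi(\theta_r)$ are linearly independent. Up to the
  identification of $\delta_\theta$ with $-\delta_{-\theta}$, the only solution
  is $\sum_{k=1}^rc_k\delta_{\theta_k}$, with every $c_k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A feasible pair of rank zero has an empty active set and is regular. Fix
$r\geq1$. The set of irregular feasible pairs of rank $r$ is definable. On it,
select definably active neurons $\theta_1,\ldots,\theta_r$ with linearly
independent vectors $\phi(\theta_k)$. Select also an active neuron $\theta_{r+1}$
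that witnesses irregularity in one of three ways: its function is outside the
span of the first $r$ functions, its slope is zero, or it is degenerate.

Partition the set into finitely many cells on which the $\theta_k$ are analytic,
and on which their norms, the values $\eta(\theta_k)$ and the type of witness are
constant. Active neurons maximize $|\eta|$ on their spheres, so each cell $M$ is
a family of rank $r$. By Lemmas \ref{lem:dependence} and \ref{lem:hessian}, it is
not full. Thus $\dim M<nd+n-r$, by Lemma \ref{lem:dim}.

Suppose that the data $(x,y)$ have a certificate with $(x,v)\in M$. By Lemma
\ref{lem:kkt} the fit equals $\Phi_rc$ for some $c\in\R^r$. So $(x,y)$ is in the
image of $M\times\R^r$ under the map
\begin{equation}
\label{eq:datamap}
(x,v,c)\mapsto\big(x,\,v+\nabla\psi(\Phi_rc)\big)
\quad\text{or}\quad (x,v,c)\mapsto(x,\,\Phi_rc),
\end{equation}
for \eqref{eq:nn} and \eqref{eq:interp}, respectively. These maps are
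continuously differentiable, and their domain has dimension less than $nd+n$.
Their images therefore have measure zero. This proves that almost surely every
certificate is regular. Nondegenerate critical points are isolated and $\cA$ is
compact, so (ii) follows.

All solutions have the same fit and compute functions in $\cF$, so by regularity
they compute the same function. If the vectors $\phi(\theta)$ over the atoms of a
solution are linearly dependent, move its weights along this dependence until one
vanishes. This preserves the fit and the alignment, and hence the penalty.
Repeating the step leaves at most $n$ atoms, which proves (i).

For (iii), we use the fact that the functions $\tanh(\theta^T\tilde u)$ are
linearly independent when the neurons have nonzero slopes and are distinct up to
sign \citep{sussmann1992}. A regular pair of rank $r$ thus has exactly $r$ pairs
$\pm\theta_k$ of active neurons, with independent vectors $\phi(\theta_k)$. Choose
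the signs so that $\eta(\theta_k)>0$. The fit then determines the weights
$c_k\geq0$. Finally, partition the regular pairs of rank $r$ into cells as above.
Each has dimension at most $nd+n-r$. The data for which some $c_k$ is zero lie in
finitely many images under \eqref{eq:datamap} of sets $M\times\R^{r-1}$, and
these have measure zero.
\end{proof}

\begin{remark}
The loss enters only through \eqref{eq:datamap}, so other continuous quantities
can take the place of $y$. For example, fix any labels $y\in\{0,1\}^n$, and use
logistic loss with observation weights $\omega_i>0$. Then
$\omega_i=v_i/\{y_i-(1+e^{-\hat z_i})^{-1}\}$ is a smooth function of the
certificate and the fit. The same proof gives the conclusions of Theorem
\ref{thm:main} for almost every $(x,\omega)$.
\end{remark}

\subsection{Local stability}

\citet{ali2019} show that the active set of the generalized lasso is locally
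constant outside an exceptional set. Theorem \ref{thm:main} has a similar
consequence.

\begin{corollary}
\label{cor:stability}
Let $\sigma=\tanh$, and assume (A2), (A3) and $\nabla^2\psi\succ0$. Almost every
$(x,y)$ at which \eqref{eq:nn} has a solution has a neighborhood on which the
solution is unique in the sense of Theorem \ref{thm:main}(iii). On this
neighborhood the number of neurons is constant, and the neurons and their weights
are continuously differentiable functions of the data.
\end{corollary}

\section{Piecewise polynomial features}
\label{sec:poly}

A piecewise polynomial function can vanish near every input without vanishing
everywhere. We show that the difference of two solutions can do this on a set of
data of positive measure.

\subsection{ReLU networks}

\begin{theorem}
\label{thm:relu}
Let $\sigma(t)=\max\{t,0\}$, let $\Theta$ be the unit sphere, let $\lambda>0$ be
constant, and let $G$ be squared loss. If $d\geq3$ and $n\geq6(d+1)$, then there
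is a nonempty open set of data $(x,y)$ on which \eqref{eq:nn} has solutions that
compute different functions.
\end{theorem}

In the example the inputs form six clusters, and eight active neurons sit at the
vertices of a box inscribed in the sphere. The eight constraints that make them
active amount to only seven equations.

\subsection{Additive trend filtering and varying-coefficient models}

Fix an order $k\geq0$. For nodes $u_1<\cdots<u_n$, the trend filtering matrix
$D_u$ is given in terms of divided differences by
$$
(D_u\beta)_\ell=k!\,\big(\beta[u_{\ell+1},\ldots,u_{\ell+k+1}]
-\beta[u_\ell,\ldots,u_{\ell+k}]\big),\qquad \ell=1,\ldots,n-k-1.
$$
Unsorted nodes are sorted first. With two predictors, both models take the form
\begin{equation}
\label{eq:tf}
\minimize_{\beta_1,\beta_2\in\R^n}\;
\frac12\|y-a_1\circ\beta_1-a_2\circ\beta_2\|_2^2
+\lambda\sum_{j=1}^2\|D_{u^{(j)}}\beta_j\|_1 .
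\end{equation}
In additive trend filtering \citep{sadhanala2019}, $a_j=\ones$ and $u^{(j)}$ is
the $j$th predictor. In the varying-coefficient model \citep{taylor2011}, $a_j$
is the $j$th predictor and $u^{(1)}=u^{(2)}$ is a fixed grid. \citet{ali2019}
expected both problems to have unique solutions under weak conditions. The next
result shows that joint continuity of the data is not sufficient.

\begin{theorem}
\label{thm:tf}
Let $k\geq0$, $n\geq4k+5$ and $\lambda>0$. In either model there is a set of
predictors and responses, of positive Lebesgue measure in $\R^{3n}$, on which
\eqref{eq:tf} has two solutions whose components differ by nonconstant vectors.
\end{theorem}

\section{Discussion}
\label{sec:discussion}

Continuous data make the sigmoidal network lasso unique and nondegenerate, for
all $n$ and $d$. They do not do so for ReLU networks, additive trend filtering or
varying-coefficient models. Uniqueness with structured predictors thus depends on
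the analytic form of the features, and not only on the distribution of the data.

Several cases remain open. Our proof recovers each neuron algebraically from its
stationarity condition and keeps the equations in \eqref{eq:V} free of $x$. This
breaks down when the norm of a neuron varies continuously, as with weight decay
for sigmoidal networks, or with a ball constraint when $n>d+1$. We have not
treated discrete responses with equal observation weights, nor activations such
as the softplus, which are not rational functions of $e^t$. Finally, Theorems
\ref{thm:relu} and \ref{thm:tf} show that nonuniqueness has positive probability,
but they do not say how large this probability is in a typical regression model.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:kkt}}

Let $\mu$ solve \eqref{eq:nn}. Perturbing it by $\pm\epsilon\delta_\theta$ shows
that $(x,v)$ is feasible. Scaling it by $1\pm\epsilon$ shows that it is aligned.
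Conversely, suppose that these two properties hold, and let $\mu'$ have fit $z'$.
The criterion at $\mu'$ minus the criterion at $\mu$ equals
$$
\big\{\psi(z')-\psi(\hat z)-\nabla\psi(\hat z)^T(z'-\hat z)\big\}
+\Big\{\int\lambda\,d|\mu'|-\int\eta\,d\mu'\Big\}.
$$
Both terms are nonnegative, and the first vanishes only if $z'=\hat z$. This
proves (i).

The optimal value of \eqref{eq:interp}, as a function of $y$, is a seminorm on the
span of $\phi(\Theta)$. Let $v$ be a subgradient at $y$. The seminorm of
$\pm\phi(\theta)$ is at most $\lambda(\theta)$, so $(x,v)$ is feasible. Moreover
$v^Ty$ is the optimal value, so every solution is aligned. \qed

\subsection{Proof of Lemma \ref{lem:isolated}}

Discard the indices with $v_i=0$, and let $n\geq1$ denote the number that remain.
Any set of at most $p$ rows of $X$ is linearly independent. Since
$X^T\{v\circ\sigma'(X\theta^0)\}=0$, we have $n>p$, and $X$ has rank $p$.

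Suppose that $\theta(s)$ is a curve as in the statement. Put $z(s)=X\theta(s)$,
which is nonconstant, and $E=e^z$. Let the columns of $L\in\Q^{n\times\ell}$ be a
basis for the rational vectors $q$ with $q^Tz(s)$ constant. Let $\kappa$ be the
rank of $L^TX$. The curve lies in an affine space of dimension $p-\kappa$. Hence
$\kappa<p$ and $\trdeg(z)\leq p-\kappa$.

The functions $\sigma'(z_i)=E_iP'(E_i)$ satisfy $p$ independent linear equations
with constant coefficients. The rational function $\zeta P'(\zeta)$ is
nonconstant, since it is positive on $(0,\infty)$ and vanishes at $0$. So $E_i$
is algebraic over $\sigma'(z_i)$, and $\trdeg(E)\leq n-p$. Lemma \ref{lem:ax} now
gives
$$
(p-\kappa)+(n-p)\geq(n-\ell)+1,
$$
that is, $\kappa<\ell$. Thus $L^TX=[L^TX_0\;\;L^T\ones]$ has rank less than
$\min\{\ell,p\}$.

The entries of $L^TX_0$ are algebraically independent over $\Q$. If
$L^T\ones\neq0$, the rank would therefore be $\min\{\ell,p\}$. So $L^T\ones=0$
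and $\kappa=\min\{\ell,d\}$, which forces $\kappa=d$. The null space of $L^TX$ is
then the last coordinate axis, and only the bias varies along the curve.

Since $\eta$ is constant along the curve, the identity
$$
\sum_iv_iP\big(e^{\tilde x_i^T\theta^0}B\big)=\eta(\theta^0)
$$
holds for infinitely many $B$, and hence identically in $B$. Letting $B\to0$ and
$B\to\infty$ gives $P(0)\sum_iv_i=P(\infty)\sum_iv_i=\eta(\theta^0)$. As
$P(0)\neq P(\infty)$, this forces $\eta(\theta^0)=0$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:free}}

Write $\theta\in\C^{p\times K}$ for the matrix with columns $\theta_k$, so that
$z=X\theta$. Let $Z_0\subseteq V$ and $Z\subseteq V\times\C^{p\times K}$ be the
Zariski closures of the images of $(x,v,E)$ and $(x,v,E,\theta)$. Both are
irreducible, and $Z$ projects dominantly to $Z_0$. Put $g=\dim Z-\dim Z_0$. Lemma
\ref{lem:ax}, applied with $u=(x,v)$, gives $\dim Z\geq t+\dim M=\dim V$. Hence
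\begin{equation}
\label{eq:codim}
\dim V-\dim Z_0\leq g.
\end{equation}
It suffices to show that $g=0$. The last two assertions of the lemma then follow
from the form of $V$. Suppose that $g\geq1$.

Let $I$ be the set of indices $k$ with $X^T\alpha_k\equiv0$ on $M$. Fix a point
$m\in M$ at which $X^T\alpha_k\neq0$ for all $k\notin I$, and at which the
coordinates of $x$ are algebraically independent over $\Q$. Such a point exists:
$x$ is a submersion, so we exclude only countably many proper analytic subsets of
$M$. From now on $x,X,v,\theta$ denote the values at $m$. Define
$$
\cS=\big\{\Delta\in\C^{p\times K}:X\Delta\in\cT,\;\;
\Delta_k=0\text{ for }k\notin I\big\}.
$$

{\it Step 1: $\dim\cS\geq g+1$.} The fiber of $Z\to Z_0$ through the point given
by $m$ has dimension at least $g$ at that point. Polynomial identities that hold
on $M$ also hold on $Z$. So every $\theta'$ in this fiber satisfies
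$X(\theta'-\theta)\in\cT$ and $\theta_k'^T\theta_k'=R_k^2$, with $\theta_k'$
parallel to $X^T\alpha_k$ when the latter is nonzero. For $k\notin I$ this forces
$\theta'_k=\pm\theta_k$. Near $\theta$, the fiber therefore lies in $\theta+\cS$.

In particular $\cS\neq\{0\}$. Since $\cS$ is defined by real equations, it
contains a real matrix $\Delta$ with some $\Delta_k\neq0$. The function
$\theta_k'^T\theta_k'$ is then nonconstant on $\theta+\cS$. So, near $\theta$, the
fiber lies in a proper subvariety of $\theta+\cS$, which proves the claim.

{\it Step 2: a curve in $Z_0$.} For $\Delta\in\cS$ near zero, put
$E(\Delta)=\exp\{X(\theta+\Delta)\}\in T$, and let $\Phi_r(\Delta)$ be the
corresponding matrix. The matrix $\Phi_r(\Delta)^T\Phi_r(0)$ is invertible,
because $\Phi_r(0)$ is real and has rank $r$. There is thus a unique holomorphic
function $b(\Delta)\in\C^r$, with $b(0)=0$, such that
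$$
\Gamma(\Delta)=\big(x,\;v(\Delta),\;E(\Delta)\big)\in V,
\qquad\text{where } v(\Delta)=v+\Phi_r(0)\,b(\Delta).
$$
We have $\Gamma(0)\in Z_0$. In a complex manifold, the local codimension of a
nonempty intersection of pure-dimensional analytic sets is at most the sum of
their codimensions \citep{chirka1989}. Apply this to the graph of $\Gamma$ and
$\cS\times Z_0$, inside $\cS\times V$. By \eqref{eq:codim} and Step 1,
$\Gamma^{-1}(Z_0)$ has dimension at least one at zero. It therefore contains a
nonconstant holomorphic curve $\Delta(s)$ with $\Delta(0)=0$.

{\it Step 3: the certificate is constant on this curve.} Write
$\theta_k(s)=\theta_k+\Delta_k(s)$, and let $\eta_s$ be the function $\eta$ formed
from $x$ and $v(\Delta(s))$. For $k\in I$, the identity $X^T\alpha_k=0$ holds on
$Z_0$, so $\nabla\eta_s(\theta_k(s))=0$. For $k\notin I$, $\theta_k(s)$ is
constant. Differentiating the equations $\eta_s(\theta_k(s))=h_k$, $k\leq r$,
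therefore gives
$$
\Phi_r(\Delta(s))^T\Phi_r(0)\,\frac{d}{ds}b(\Delta(s))=0.
$$
So $b(\Delta(s))=0$ for all small $s$, and $\eta_s=\eta_0$. For some $k\in I$ the
curve $\theta_k(s)$ is nonconstant. It consists of zeros of $\nabla\eta_0$, and
$\eta_0(\theta_k)=h_k\neq0$. This contradicts Lemma \ref{lem:isolated}. \qed

\subsection{Proof of Lemma \ref{lem:relations}}

Work in an algebraic closure of the field of meromorphic functions on $M$, and
let $\K$ be the algebraic closure of $\C(v,E)$ in it. By Lemma \ref{lem:free}, the
coordinates of $x$ are algebraically independent over $\K$. Each $\alpha_k$ is a
nonzero element of $\K^n$. Hence
$$
Q_k=\alpha_k^TX_0X_0^T\alpha_k+(\ones^T\alpha_k)^2
$$
is a polynomial of degree exactly two in $\K[x]$. From
$X^T\alpha_k=\nu_k\theta_k$ we get
\begin{equation}
\label{eq:root}
\nu_k^2=Q_k/R_k^2\neq0,\qquad \theta_k=X^T\alpha_k/\nu_k.
\end{equation}
Let $q_k$ be the $k$th column of $q$. The assumed relation is
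$\sum_kq_k^TXX^T\alpha_k/\nu_k=C$, for a constant $C$.

Put $k$ and $l$ in the same class if $Q_kQ_l$ is a square in $\K(x)$. Square
roots of elements from different square classes are linearly independent over
$\K(x)$. So the sum over each class vanishes separately, except that the sum over
the class of squares, if present, equals $C$.

Consider a class of nonsquares, and fix $l$ in it. A quadratic polynomial over
$\K$ that is not a square is squarefree. So every $Q_k$ in the class is a
multiple of $Q_l$ by an element of $\K$. Comparing quadratic parts shows that
$\alpha_k$ is a multiple of $\alpha_l$. By \eqref{eq:root},
$\theta_k=\kappa_k\theta_l$, and comparing norms shows that
$\kappa_k=\pm R_k/R_l$ is a real constant. Let $\bar q=\sum_k\kappa_kq_k$, summed
over the class. The relation becomes $\bar q^TXX^T\alpha_l=0$ in $\K[x]$. Its
quadratic part $\bar q^TX_0X_0^T\alpha_l$ vanishes only if $\bar q=0$.

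Now consider the class of squares. The entries of $X_0^T\alpha_k$ are $d$
independent linear forms, so $Q_k$ is a square only if $d=1$ and
$\ones^T\alpha_k=0$. Then $\theta_k=(\kappa_k,0)$ with $\kappa_k=\pm R_k$. With
$\bar q$ defined as before, the relation becomes $\bar q^Tx=C$, and again
$\bar q=0$.

In either case, $\sum_kq_{ik}\theta_k=0$ over the class, for every $i$. Summing
over the classes completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:hessian}}

We keep the notation of the last proof and drop the index $k$. By
\eqref{eq:root}, the slope of $\theta$ is $X_0^T\alpha/\nu$, which is not
identically zero.

Let $W=\diag(v\circ\sigma''(X\theta))$, whose entries lie in $\K$. The Hessian of
$\eta$ on the sphere is the restriction of $X^TWX-\nu I$ to $\theta^\perp$. If it
is singular throughout $M$, then
$$
H(x,\nu)=\det\begin{bmatrix}X^TWX-\nu I&X^T\alpha\\ \alpha^TX&0\end{bmatrix}
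$$
vanishes on $M$. The product $H(x,\nu)H(x,-\nu)$ is a polynomial in $x$ and
$\nu^2$. Substituting $\nu^2=Q/R^2$ gives a polynomial $N\in\K[x]$. It vanishes on
$M$, so it is the zero polynomial.

Now specialize to $x_i=(u_i,0,\ldots,0)$, and put $A=\ones^T\alpha$ and
$B=u^T\alpha$. Then $Q=A^2+B^2$ and
$$
H=-(-\nu)^{d-1}\Big\{\sum_iW_{ii}(B-Au_i)^2-\nu Q\Big\},
$$
so that
$$
N=\pm(Q/R^2)^{d-1}\bigg[\Big\{\sum_iW_{ii}(B-Au_i)^2\Big\}^2-Q^3/R^2\bigg].
$$
The first term in the brackets has degree at most four in $u$, and the second has
degree six. So $N\neq0$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor:cases}}

Cases (i) and (ii) are instances of Theorem \ref{thm:main}. In case (iii), the
rows of $X$ are almost surely linearly independent. An active neuron in the
interior of the ball would satisfy $X^T\{v\circ\sigma'(X\theta)\}=0$ with
$v\neq0$, which is impossible. So every solution is supported on the sphere, and
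case (i) applies. In case (iv), Theorem \ref{thm:main}(i) shows that the problem
has the same optimal value as \eqref{eq:nn}. Each of its global minimizers
therefore gives a solution $\sum_kc_k\delta_{\theta_k}$ of \eqref{eq:nn}. \qed

\subsection{Proof of Corollary \ref{cor:stability}}

Take data at which Theorem \ref{thm:main} holds. Consider
$$
(c,\theta)\mapsto G\Big(\sum_{k=1}^rc_k\phi(\theta_k);y\Big)
+\sum_{k=1}^r\lambda(\theta_k)c_k,
$$
with each $\theta_k$ on its sphere. The solution is a critical point. The second
derivative in a direction $(\dot c,\dot\theta)$ is
$$
\dot z^T\nabla^2\psi\,\dot z
-\sum_kc_k\,\mathrm{Hess}\,\eta(\theta_k)[\dot\theta_k,\dot\theta_k],
$$
where $\dot z$ is the derivative of the fit and the Hessian is taken on the
sphere. The second term, with its sign, is positive unless $\dot\theta=0$. In that
case $\dot z=\Phi_r\dot c$, and the first term is positive unless $\dot c=0$.

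By the implicit function theorem, the critical point continues to nearby data as
a continuously differentiable function, with $c_k>0$. Each $\theta_k$ remains a
nondegenerate local maximum of $\eta$, with value $\lambda(\theta_k)$. By
compactness, $|\eta|<\lambda$ at all points other than the $\pm\theta_k$. The
vectors $\phi(\theta_k)$ remain independent, so Lemma \ref{lem:kkt} shows that
this is the only solution. \qed

\subsection{Proof of Theorem \ref{thm:relu}}

By scaling $y$ and $\lambda$ together, we may assume that $\lambda^2=57$. Split
the indices into six groups $I_{j,\epsilon}$, for $j=1,2,3$ and $\epsilon=\pm1$,
each of size at least $d+1$. Define a base pair $(x,v)$ as follows. The inputs in
$I_{j,\epsilon}$ affinely span $\R^d$, have mean $4\epsilon e_j$, and lie within a
small distance $\delta$ of this mean. On this group, $v_i=1/|I_{j,\epsilon}|$.
For pairs near the base pair, and $s\in\{-1,1\}^3$, put
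$$
u_{j,\epsilon}=\sum_{i\in I_{j,\epsilon}}v_i\tilde x_i,\qquad
a_0=\frac12\sum_{j,\epsilon}u_{j,\epsilon},\qquad
a_j=\frac{u_{j,1}-u_{j,-1}}2,\qquad
w_s=\sum_{j=1}^3u_{j,s_j}=a_0+\sum_{j=1}^3s_ja_j.
$$
At the base pair, $a_0=3e_p$ and $a_j=4e_j$. Let $M$ be the set of nearby pairs
at which $a_0,\ldots,a_3$ are pairwise orthogonal and
$\sum_{j=0}^3\|a_j\|_2^2=57$. The linear map $v\mapsto(a_0,\ldots,a_3)$ is onto,
and these seven equations have independent differentials. So $M$ is a manifold of
dimension $nd+n-7$. On $M$, each $\theta_s=w_s/\lambda$ is a unit vector. For
$i\in I_{j,\epsilon}$, the number $\theta_s^T\tilde x_i$ is positive if
$s_j=\epsilon$ and negative otherwise. Hence $\eta(\theta_s)=\lambda$.

We check feasibility. Since $v>0$, we have
$0\leq\eta(\theta)\leq\max_S\|\sum_{i\in S}v_i\tilde x_i\|_2$ on the sphere, where
$S$ ranges over subsets of the indices. In the limit $\delta=0$, the squared norm
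is
$$
16\sum_{j=1}^3(t_{j,1}-t_{j,-1})^2+\Big(\sum_{j,\epsilon}t_{j,\epsilon}\Big)^2,
$$
where $t_{j,\epsilon}\in[0,1]$ is the fraction of $I_{j,\epsilon}$ in $S$. This is
strictly convex in each variable, so it is maximized only at vertices of the cube.
At a vertex where $A$ of the pairs $(t_{j,1},t_{j,-1})$ have one nonzero entry and
$B$ have two, its value is $16A+(A+2B)^2$. This is $57$ when $A=3$, and at most
$48$ otherwise. So, for small $\delta$ and a small enough neighborhood, every
subset other than the eight that give the $w_s$ has norm below $\lambda$. Thus
every pair in $M$ is feasible.

By Lemma \ref{lem:kkt}, for each $c\in(0,\infty)^8$ the measure
$\sum_sc_s\delta_{\theta_s}$ solves \eqref{eq:nn} with
$y=v+\sum_sc_s\phi(\theta_s)$. The vectors $\tilde x_i$ in each group span $\R^p$.
So $\sum_s\chi_s\phi(\theta_s)=0$ if and only if
$\sum_{s:s_j=\epsilon}\chi_sw_s=0$ for all $j,\epsilon$. Since $a_0,\ldots,a_3$ are
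independent, this says that $\chi$ is orthogonal to every monomial in $s$ of
degree at most two. The solutions are the multiples of $\chi_s=s_1s_2s_3$.

Adding a small multiple of this $\chi$ to $c$ gives another solution of
\eqref{eq:nn}. It computes a different function, because
$\sum_s\chi_s\sigma(\theta_s^T\tilde u)$ has kinks on eight distinct hyperplanes.

Finally, consider the map $(x,v,c)\mapsto(x,y)$ on
$M\times\{c\in(0,\infty)^8:\chi^Tc=0\}$. It is continuous. It is injective, since
the data determine $v$ and the fit, and the fit determines $c$. Its domain is a
manifold of dimension $nd+n$, so its image is open by invariance of domain. \qed

\subsection{Proof of Theorem \ref{thm:tf}}

Take both sequences of nodes to be increasing, and let $i=2k+3$. Let
$J=\{i-k-1,\ldots,i\}$ index the rows of $D_u$ that involve $\beta_i$. For
$\xi\in\R^n$, consider the conditions
\begin{equation}
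\label{eq:moments}
\xi_i=0,\qquad
\sum_{m>i}\xi_mu_m^e=-\sum_{m<i}\xi_mu_m^e=k!\,1\{e=k\},\quad e=0,\ldots,k.
\end{equation}
They make $\xi$ orthogonal to the polynomials of degree at most $k$, so
$\xi=D_u^T\gamma$ for a unique $\gamma$. The vector with entries
$\frac1{k!}1\{m>\ell+k\}\prod_{b=1}^k(u_m-u_{\ell+b})$ is mapped by $D_u$ to
$e_\ell$. Hence
$$
\gamma_\ell=\frac1{k!}\sum_{m>\ell+k}\xi_m\prod_{b=1}^k(u_m-u_{\ell+b}).
$$
For $\ell\in J$, the sum can be taken over $m>i$ without changing its value. So
\eqref{eq:moments} implies that $\gamma_\ell=1$ for all $\ell\in J$.

Let $\ones_J$ be the indicator vector of $J$, and put $\xi^0=D_u^T\ones_J$. By
telescoping,
$$
\beta^T\xi^0=k!\,\big(\beta[u_{i+1},\ldots,u_{i+k+1}]
-\beta[u_{i-k-1},\ldots,u_{i-1}]\big).
$$
So $\xi^0$ satisfies \eqref{eq:moments} and is supported in the window
$|m-i|\leq k+1$.

Choose base predictors with $u^{(1)}=u^{(2)}$ and $a_1=a_2=1$ on this window, and
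generic outside it. Impose \eqref{eq:moments} on $\xi=a_j\circ v/\lambda$ with
nodes $u^{(j)}$, for $j=1,2$. This is a linear system in $v$, and at the base
predictors it is solved by $v=\lambda\xi^0$. Remove the repeated equation $v_i=0$
and, in the additive model, the repeated equations with $e=0$. The remaining
equations are linearly independent. Indeed, on each side of $i$, the equations
for $j=1$ are independent on the window. The differences between the equations
for $j=1$ and $j=2$ vanish on the window, and they are independent on the $k+1$
or more generic points outside it.

For all predictors near the base ones, the system therefore has a solution $v$
near $\lambda\xi^0$. It satisfies
\begin{equation}
\label{eq:sat}
a_j\circ v=\lambda D_{u^{(j)}}^T\gamma^{(j)},\qquad
\gamma^{(j)}_\ell=1\text{ for }\ell\in J,\qquad
|\gamma^{(j)}_\ell|<1\text{ for }\ell\notin J.
\end{equation}
Let $\beta_1,\beta_2$ be such that each $D_{u^{(j)}}\beta_j$ is positive on $J$
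and zero elsewhere. By \eqref{eq:sat}, they satisfy the optimality conditions of
\eqref{eq:tf} for $y=v+a_1\circ\beta_1+a_2\circ\beta_2$. So do
$\beta_1+\epsilon e_i/a_{1,i}$ and $\beta_2-\epsilon e_i/a_{2,i}$, for small
$\epsilon$.

It remains to see that these responses fill an open set. Let $L$ be the space of
fits $a_1\circ\beta_1+a_2\circ\beta_2$ with each $D_{u^{(j)}}\beta_j$ supported on
$J$. The fits used above form an open subset of $L$. A vector $v'$ lies in
$L^\perp$ exactly when each $a_j\circ v'$ equals $D_{u^{(j)}}^T\gamma$ for some
$\gamma$ vanishing on $J$. So \eqref{eq:sat} is preserved when a small element of
$L^\perp$ is added to $v$. Thus, for each choice of predictors in an open set,
nonuniqueness occurs on an open set of responses. The set of data with the stated
nonuniqueness is semialgebraic, hence measurable, and Fubini's theorem completes
the proof. \qed

\end{document}
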